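\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\def\a{\alpha}
\def\b{\beta}
\def\e{\epsilon}
\def\G{\Gamma}
\def\F{\mathbb{F}}
\def\M{\mathcal{M}}
\def\X{\mathcal{X}}
\def\BB{\mathcal{B}}
\def\la{\langle}
\def\ra{\rangle}
\def\tC{\mathsf{C}}
\def\tD{\mathsf{D}}
\def\tF{\mathsf{F}}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Sz}{Sz}
\newcommand{\claim}[2]{\medskip\noindent\emph{Claim #1: #2}\par\smallskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
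\newtheorem{coroll}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}
\numberwithin{table}{section}
\numberwithin{equation}{section}

\begin{document}

\title[Maps and alternating groups]{Maps, alternating groups, and arc-transitive graphs: the exceptional case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liebeck and Praeger listed the graphs that have an almost simple group $X$ of automorphisms and an embedding on which a core-free subgroup $G$ of $X$ is arc-transitive, leaving open the case where the socles of $X$ and $G$ are $A_n$ and $A_{n-1}$. We prove three theorems about this case. First, the number of graphs of valency $k$ is zero if $k=3$, finite and nonzero if $k\ge5$ is prime, and infinite if $k$ is composite; this holds separately for each type of arc-transitive map action. Second, the vertex-primitive and vertex-biprimitive examples with $n\ge7$ form two explicit infinite families. Third, the number of integers $n\le x$ that occur is $x^{1/2+o(1)}$. The flag-regular examples solve a problem of Liebeck and Praeger in every composite valency.
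\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Throughout, graphs are finite, simple and connected, and have valency at least $3$. A \emph{map} $\M$ is a $2$-cell embedding of such a graph $\G$ in a closed surface. We use the conventions of \cite[Section 2]{LP}, so $\Aut(\M)$ is a subgroup of $\Aut(\G)$ that is semiregular on flags. Suppose that $G\le\Aut(\M)$ is transitive on \emph{arcs} (ordered pairs of adjacent vertices). Then the stabilisers of a vertex $\a$ and an arc $(\a,\b)$ are as in one line of Table~\ref{tab:types}, and we call this line the \emph{type} of the embedding. Here $k$ is the valency, and $D_m$ is dihedral of order $m$, with $D_4=C_2^2$.

\begin{table}[h!]
\caption{Types of arc-transitive embedding}\label{tab:types}
\[
\begin{array}{c|l|l|l}
\hline
\hbox{type} & G_\a & G_{\a\b} & \hbox{action of }G\\
\hline
\tC & C_k & 1 & \hbox{arc-regular}\\
\tD & D_k\ (k\hbox{ even}) & 1 & \hbox{arc-regular}\\
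\tF & D_{2k} & C_2,\hbox{ not normal in }G_\a & \hbox{flag-regular}\\
\hline
\end{array}
\]
\end{table}

Gardiner, Nedela, \v Sir\'a\v n and \v Skoviera \cite{GNSS} showed that the flag-regular embeddings of a graph are governed by subgroups of its automorphism group. Liebeck and Praeger \cite{LP} combined the corresponding criterion for arc-transitive embeddings with the theory of group factorisations to study the following situation.

\begin{hyp}\label{hyp}
The graph $\G$ has valency $k$, the group $X\le\Aut(\G)$ is almost simple, and $G$ is a core-free subgroup of $X$ that acts arc-transitively on a map with underlying graph $\G$.
\end{hyp}

Their main theorem offers two alternatives. In the first, $\G$ is a complete graph, a Johnson graph $J(n,2)$, or one of $14$ listed graphs. In the second, $\soc(X)=A_n$ and $\soc(G)=A_{n-1}$ for some $n\ge6$. We call an embedding of the second kind \emph{exceptional}, and we call $n$ its \emph{degree}. They construct one infinite family of exceptional embeddings. It has type $\tC$, with one member of valency $p$ and degree $(p-1)!/2$ for almost every prime $p\equiv3\pmod4$. They also give some small examples, and in \cite[Problem 1.12]{LP} they ask for further infinite families with $\Aut(\M)=A_{n-1}$ or $S_{n-1}$. We know of no later work on this case.

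Infinite families are known for the related problem in which $A_{n-1}$ is regular on vertices; see \cite{CXZ,Xia}, which treat valencies $3$ and $4$. Those graphs are not arc-transitive. We share with that work and with \cite{LP} the strategy of working in the action on $n$ points, where the arc stabiliser is a transitive group and the main task is to show that certain permutations generate $A_n$ or $S_n$.

We now state the results.

\subsection{Valencies}

\begin{thm}\label{t:val}
Fix an integer $k\ge3$ and one of the types $\tC,\tD,\tF$, with $k$ even if the type is $\tD$. The number of graphs of valency $k$ that have an exceptional embedding of this type is
\begin{itemize}
\item[{\rm(i)}] zero if $k=3$;
\item[{\rm(ii)}] finite and nonzero if $k$ is a prime greater than $3$;
\item[{\rm(iii)}] infinite if $k$ is composite.
\end{itemize}
\end{thm}

In type $\tF$ we have $\Aut(\M)=G$, since $G$ is already transitive on flags. Thus part (iii) solves \cite[Problem 1.12]{LP}, with an infinite family in each composite valency. The finiteness in (ii) comes directly from work of Trofimov and Weiss.

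\subsection{Primitive and biprimitive graphs}

We call $X$ \emph{biprimitive} if $\G$ is bipartite and the subgroup of $X$ preserving the two parts is primitive on each. Nearly all the graphs listed in \cite{LP} are primitive or biprimitive, but the members of the exceptional family constructed there are neither. Under this condition we complete the classification.

\begin{thm}\label{t:prim}
Suppose that $X$ is primitive or biprimitive on the vertices of an exceptional embedding of degree $n\ge7$. Then $(X,G)=(S_n,S_{n-1})$, where $n=p(p-1)/2$ for a prime $p\equiv3\pmod4$. The embedding has type $\tD$, and a line of Table~$\ref{tab:prim}$ holds. Conversely, each line occurs for every such prime in the stated range, and the graphs are exactly those of Construction~$\ref{c:prim}$.
\end{thm}

\begin{table}[h!]
\caption{Primitive and biprimitive exceptional embeddings}\label{tab:prim}
\[
\begin{array}{c|c|c|c|c|l}
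\hline
X_\a & X_{\a\b} & G_\a & k & \hbox{range} & \hbox{action of }X\\
\hline
\PGL_2(p) & C_p{:}C_{(p-1)/2} & D_{2(p+1)} & 2(p+1) & p\ge7 & \hbox{primitive}\\
\PSL_2(p) & C_p{:}C_{(p-1)/2} & D_{p+1} & p+1 & p\ge19 & \hbox{biprimitive}\\
\hline
\end{array}
\]
\end{table}

\subsection{Degrees}

Although almost every valency occurs, almost no degree does.

\begin{thm}\label{t:deg}
The number of integers $n\le x$ that are degrees of exceptional embeddings is $x^{1/2+o(1)}$ as $x\to\infty$.
\end{thm}

Combining these theorems with the main theorem of \cite{LP} gives the following.

\begin{coroll}
Assume Hypothesis~$\ref{hyp}$.
\begin{itemize}
\item[{\rm(i)}] If $k=3$, then $\G$ is the incidence graph of the projective plane of order $2$.
\item[{\rm(ii)}] If $X$ is primitive or biprimitive and $\soc(X)\ne A_6$, then $\G$ is one of the graphs listed explicitly in \cite{LP} or comes from Construction~$\ref{c:prim}$.
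\item[{\rm(iii)}] For all but $x^{1/2+o(1)}$ of the integers $n\le x$, if $\soc(X)=A_n$ then $\G$ is $K_n$ or $J(n,2)$.
\end{itemize}
\end{coroll}

\begin{remark}
We do not obtain a list of all exceptional embeddings or the exact set of degrees, and we do not compute $\Aut(\G)$. The type always refers to the action of $G$, so in types $\tC$ and $\tD$ the group $\Aut(\M)$ may contain $G$ with index $2$. The proofs use the classification of finite simple groups, but no new machine computation.
\end{remark}

\subsection{Layout}

Section~\ref{s:prelim} translates the problem into one about groups of degree $n$. Section~\ref{s:comp} constructs the families of composite valency, and Section~\ref{s:prime} treats prime valency and completes the proof of Theorem~\ref{t:val}. Theorems~\ref{t:prim} and~\ref{t:deg} are proved in Sections~\ref{s:prim} and~\ref{s:deg}.

\section{Preliminaries on exceptional embeddings}\label{s:prelim}

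\subsection{Frames}

Permutations act on the right. Let $I$ be a set of size $n\ge6$, and fix $\nu\in I$.

\begin{definition}
A \emph{frame} of valency $k\ge3$ is a triple $(H,K,g)$ such that
\begin{itemize}
\item[(a)] $K<H\le\Sym(I)$, the group $K$ is transitive, and $|H:K|=k$;
\item[(b)] $(H_\nu,K_\nu)$ is one of the pairs $(G_\a,G_{\a\b})$ of Table~\ref{tab:types};
\item[(c)] $g\in\Sym(I)$ is an involution that fixes $\nu$ and normalises $K$.
\end{itemize}
The pair in (b) gives the \emph{type} of the frame. We always write $C=H_\nu$ and $Y=\la H,g\ra$. The frame is \emph{full} if $Y\ge\Alt(I)$ and $H\cap H^g=K$.
\end{definition}

Note that $H=CK$, that $C$ is core-free in $H$, that $|K|$ is $n$ or $2n$, and that $g$ centralises $K_\nu$.

\begin{lemma}\label{l:frame}
A full frame gives an exceptional embedding of degree $n$, of the same valency and type, with $X=Y$, $G=Y_\nu$, $X_\a=H$ and $X_{\a\b}=K$. Conversely, every exceptional embedding arises in this way once $X$ is replaced by $G\soc(X)$.
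\end{lemma}

\begin{proof}
We use \cite[Proposition 2.1]{LP}. It says that an $X$-arc-transitive graph has a $G$-arc-transitive embedding if and only if $X=GX_\a$, $X_\a=G_\a X_{\a\b}$, the group $G_\a$ is cyclic or dihedral, $|G_{\a\b}|\le2$, and some involution $g\in G$ reverses $(\a,\b)$ and satisfies $\la X_\a,g\ra=X$. For a full frame these conditions hold for the graph whose vertices are the cosets of $H$ in $Y$ and whose edges are the images of $\{\a,\b\}=\{H,Hg\}$.

Conversely, $G\soc(X)$ is arc-transitive because it contains $G$. It is $A_n$ or $S_n$, and $G$ is the stabiliser of a point $\nu$ in a natural action. With this group as $X$ we have $X=GX_{\a\b}$, so $X_{\a\b}$ is transitive on the $n$ points, and $(X_\a,X_{\a\b},g)$ is a full frame.
\end{proof}

\begin{lemma}\label{l:block}
Let $(H,K,g)$ be a frame.
\begin{itemize}
\item[{\rm(i)}] $Y$ is imprimitive if and only if $g$ normalises $M\cap K$ for some $M$ with $C<M<H$.
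\item[{\rm(ii)}] If $Y\ge\Alt(I)$ and an odd prime $\ell$ divides $n$ exactly once, then $O_\ell(H)=1$ or $O_\ell(K)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $K$ permutes with $C$ and with $\la g\ra$, we have $Y=K\la C,g\ra$ and $Y_\nu=\la C,g\ra$. Given $M$, the group $M\cap K$ also permutes with $C$ and $\la g\ra$. So $(M\cap K)Y_\nu$ is a subgroup, and $\nu^M$ is a nontrivial block. Conversely, take $M$ to be the stabiliser in $H$ of a nontrivial block containing $\nu$.

(ii) Suppose that both groups are nontrivial. Each of $O_\ell(K)$, $O_\ell(H)$ and their product is an $\ell$-group normalised by the transitive group $K$, so all its orbits have length $\ell$. Hence the three groups have the same orbits, and these are permuted by $H$ and by $g$. As $Y$ is primitive, $n=\ell$. But then $O_\ell(K)=O_\ell(H)$ is normal in $Y$, which is impossible.
\end{proof}

\subsection{Quoted results}

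Besides standard material from \cite{DM}, we use the following. A few more results are stated where they are needed.
\begin{itemize}
\item[(Q1)] \cite{Gur} If a nonabelian simple group has a proper subgroup of prime power index $n$, then the group is $A_n$, or it is $\PSL_a(q)$ with $n=(q^a-1)/(q-1)$, or $n\in\{11,23,27\}$.
\item[(Q2)] \cite[Corollary 2]{BG} Suppose that a primitive group $Y$ of degree $n$ has an element of prime order $r$ fixing more than $n/\sqrt{r+1}$ points. Then $(A_m)^\ell\le Y\le S_m\wr S_\ell$ in product action, where $\ell\ge1$, the group $S_m$ acts on $j$-subsets, and $n=\binom mj^\ell$.
\item[(Q3)] (Tutte, Trofimov and Weiss; see \cite[Section 2]{PSV}) For each prime $p$, the vertex stabilisers of arc-transitive groups on graphs of valency $p$ have bounded order.
\item[(Q4)] \cite{Luc} A core-free cyclic subgroup $Z$ of a finite group $L\ne1$ satisfies $|Z|<|L:Z|$.
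\end{itemize}

\section{New infinite families of composite valency}\label{s:comp}

Our frames act on vector spaces, and $K$ is built from Heisenberg groups. The involution $g$ interchanges coordinates in an alternating pattern. This way of making stabilisers large is used by Poto\v cnik, Spiga and Verret \cite[Section 4]{PSV}, and goes back to Djokovi\'c \cite{Dj} in valency $4$. To force $Y$ to contain $\Alt(I)$, we add a linear twist at one end of the pattern and a quadratic twist at the other.

\subsection{A generation lemma}

Let $p$ be a prime, and consider an $\F_p$-space
\[
I=\X\oplus\bigoplus_{s\in\Lambda}\Sigma_s,\qquad \nu=0,
\]
where $|\Lambda|\ge2$ and each $\Sigma_s$ is a plane with coordinates $y_s,w_s$. The elements of $\Lambda$ are called \emph{sites}. A linear bijection of $I$ is \emph{monomial} if it preserves $\X$ and permutes the $\Sigma_s$.

Let $T_s$ be the group of translations by vectors of $\Sigma_s$. Regard $\SL(\Sigma_s)$ as acting trivially on the other summands. Let $Q_s$ be its derived subgroup, and let $\tau_s$ be the transvection $w_s\mapsto w_s+y_s$. The group $Q_s$ is normal in $\GL(\Sigma_s)$ and transitive on the nonzero vectors of $\Sigma_s$; this includes $p=2,3$, where it is cyclic of order $3$ or quaternion.

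Fix a site $*$, a vector $e_*\in\X$, and a linear form $x_*$ on $\X$ with $x_*(e_*)=1$. Let $\phi$ be the involution that acts on $\la e_*\ra\oplus\Sigma_*$ by
\[
\phi:(x_*,y_*,w_*)\mapsto(y_*,\,x_*,\,x_*y_*-w_*)
\]
and leaves the components in $\ker x_*$ and the other $\Sigma_s$ unchanged. Under conjugation, $\phi$ interchanges the translation $y_*\mapsto y_*+1$ with
\[
\xi_*:(x_*,y_*,w_*)\mapsto(x_*+1,\,y_*,\,w_*+y_*).
\]
So $\phi$ normalises the Heisenberg group $\la T_*,\xi_*\ra$, which has order $p^3$ and is regular on $\la e_*\ra\oplus\Sigma_*$.

\begin{lemma}\label{l:gen}
Suppose that $d=\dim I$ is prime. Let $\mathcal A$ be a set of monomial maps, and let $\mu$ be a monomial map that fixes $\la e_*\ra\oplus\Sigma_*$ pointwise and preserves $\ker x_*$. Put $L=\la\mathcal A,\mu\ra$. Let $Y\le\Sym(I)$ be a transitive group containing $\mathcal A$, $\mu\phi$ and every $T_s$. Assume that
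\begin{itemize}
\item[{\rm(a)}] $L$ is transitive on $\Lambda$;
\item[{\rm(b)}] the $L$-images of $e_*$ span $\X$, and those of $x_*$ span its dual;
\item[{\rm(c)}] $Y$ contains some $Q_t$, and some nonidentity element of $\la\tau_s:s\in\Lambda\ra$.
\end{itemize}
Then $Y\ge\Alt(I)$.
\end{lemma}

\begin{proof}
For $s\ne*$, conjugation by $\mu\phi$ agrees with conjugation by $\mu$ on $T_s$ and on $\SL(\Sigma_s)$. As $\mu$ fixes $*$, it follows from (a) and (c) that the $T_s$ are conjugate under $Y_0$ and that $Y_0$ contains every $Q_s$.

\claim{1}{$Y$ is primitive.}

Let $\BB\ne\{0\}$ be a block containing $0$; it is invariant under $Y_0$. Suppose that $\BB\subseteq\X$. Then $x_*$ vanishes on $\BB$, since otherwise $\mu\phi$ would move a point of $\BB$ out of $\X$. So $\phi$ fixes $\BB$ pointwise and $\BB$ is $L$-invariant. By (b) we get $\BB=\{0\}$, a contradiction.

Hence some $v\in\BB$ has a nonzero component in some $\Sigma_s$. Choose $q\in Q_s$ with $v^q\ne v$. The translation by $v^q-v$ lies in $T_s$ and maps $v$ into $\BB$, so it stabilises $\BB$. Conjugating by $Y_0$, we see that every $T_s$ stabilises $\BB$, and so does $\xi_*$. Thus $\BB=\X_0+\bigoplus\Sigma_s$, where $\X_0\subseteq\X$ and $\X_0+e_*=\X_0$. Such a set is $\phi$-invariant, so $\BB$ is $L$-invariant. By (b), $\X_0=\X$ and $\BB=I$.

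\claim{2}{$Y$ is not of affine type.}

Take the element provided by (c) and conjugate it repeatedly by $\mu\phi$ and elements of $\mathcal A$, stopping as soon as it acts nontrivially on $\Sigma_*$. By (a) this can be achieved. The result is an element $h\in Y_0$ that is a product of transvections at distinct sites, one of which is $*$. After conjugating by $Q_*$ we may assume that $h$ fixes the line $w_*=0$ of $\Sigma_*$ pointwise.

The common fixed points of $h$ and $h^{\mu\phi}$ are then given by $w_*=x_*y_*=0$, together with linear conditions at the other sites. Their number is $2p-1$ times a power of $p$. In an affine group of degree $p^d$, a nonempty set of common fixed points is an affine subspace. This proves Claim 2.

\medskip
By the O'Nan--Scott theorem, $Y$ is therefore almost simple or lies in $\Sym(\Delta)\wr S_\ell$ in product action, with $|\Delta|\ge5$ and $\ell\ge2$. In the second case $|\Delta|=p\ge5$ and $\ell=d$, as $d$ is prime. Then $\tau_s\in Q_s\le Y$ has order $p$ and fixes $p^{d-1}$ points. But an element of order $p$ in the point stabiliser $S_{p-1}\wr S_d$ cycles some $p$ coordinates, so it fixes at most $p^{d-p+1}$ points.

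Thus $Y$ is almost simple. Since $d\ge5$, (Q1) shows that its socle is $\Alt(I)$, or is $\PSL_a(q)$ with $p^d=(q^a-1)/(q-1)$. In the latter case $p\nmid q$, and if $a\ge3$ then $p$ is a primitive prime divisor of $q^a-1$ by Zsigmondy's theorem. So $\PGL_a(q)$ has $p$-rank at most $2$, and $Y$ has $p$-rank at most $3$. This is impossible, since the $T_s$ generate an elementary abelian group of rank $2|\Lambda|\ge4$.
\end{proof}

\subsection{The general construction}

Let $k$ be composite, and fix a type, excluding for now type $\tF$ with $k=4$. Write $k=pb$ with $p$ prime. In type $\tD$ choose $p$ dividing $k/2$, so that $b$ is even. Otherwise let $p$ be the least prime divisor of $k$. Then $b\ge2$, and $b\ge3$ in type $\tF$.

\begin{construction}\label{c:gen}
Let $m\ge5$ be odd.

(i) \emph{The space.} Consider arrays over $\F_p$ with entries $y_{j,i},w_{j,i}$ in rows $-3\le j\le m$ and entries $x_{j,i}$ in rows $0\le j\le m$, where $i\in\mathbb Z$. All entries have period $b$ in $i$, except that
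\[
w_{0,i+b}=w_{0,i}+y_{0,i}.
\]
Let $I$ be the space of these arrays, modulo the addition of a constant to all the $x_{0,i}$. The sites are the pairs $(j,i)$ with $-b/2<i\le b/2$, and we read the column index $i$ of a site modulo $b$. The space $\X$ is spanned by the unit vectors $e_s$ for the $x$-entries, subject to $\sum_ie_{0,i}=0$. We obtain coordinates on $I$ by normalising $x_{0,0}=0$. Note that
\[
d=\dim I=3b(m+3)-1.
\]

(ii) \emph{The group $C$.} Let $c$ replace the entries in column $i$ by those in column $i+1$. Let $r$ replace $(x_{j,i},y_{j,i},w_{j,i})$ by $(-x_{j,-i},-y_{j,-i},w_{j,-i})$. These are well-defined monomial maps, $r$ is an involution inverting $c$, and
\[
z:=c^b=\prod_i\tau_{0,i}
\]
has order $p$. So $\la c,r\ra\cong D_{2k}$. Put $C=\la c\ra$, $\la c^2,cr\ra$ or $\la c,r\ra$ in types $\tC$, $\tD$ or $\tF$ respectively. In each case $C$ contains $z$ and is transitive on the columns.

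(iii) \emph{The groups $H$ and $K$.} For a site $s$ in a row $j\ge0$, let $\xi_s$ be $\tau_s$ followed by translation by $e_s$. Let $K_0$ be generated by all the $T_s$ and all the $\xi_s$ other than $\xi_{0,0}$. It is a direct product of Heisenberg groups and translation groups, and it is regular on $I$. Since $\prod_i\xi_{0,i}=z$, the group generated by all the $T_s$ and $\xi_s$ is $P=K_0\la z\ra$. Both $c$ and $r$ normalise $P$, and $r$ normalises $K_0$. Put $H=PC$. Put $K=K_0\la r\ra$ in type $\tF$, and $K=K_0$ otherwise.

(iv) \emph{The involution.} Take $*=(m,0)$ and $g=\mu\phi$, where $\mu$ acts on the normalised coordinates as follows.
\begin{itemize}
\item In column $0$ it interchanges the entries of rows $j$ and $j+1$ for $j=-3,-1,1,\dots,m-2$. For $j=-1$ this concerns only $y$ and $w$.
\item In columns $\pm1$ it interchanges the entries of rows $j$ and $j+1$ for $j=-2,0,2,\dots,m-1$. If $b=2$, only column $1$ is used.
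\item At $(-3,1)$ it acts as $(y,w)\mapsto(w,y)$. If $b\ge3$, it acts at $(-3,-1)$ as $(y,w)\mapsto(-w,-y)$.
\item It fixes all other coordinates.
\end{itemize}
\end{construction}

\begin{prop}\label{p:gen}
If $d$ is prime, then $(H,K,g)$ is a full frame of valency $k$ and the chosen type.
\end{prop}

\begin{proof}
We have $H_0=C$, because $P_0=\la z\ra\le C$. The map $\mu$ permutes the direct factors of $K_0$, and $\phi$ normalises each of them, so $g$ normalises $K_0$. If $b\ge3$, the formulae show that $r$ commutes with $\mu$ and $\phi$. Hence $(H,K,g)$ is a frame of the stated valency and type.

\claim{1}{$Y\ge\Alt(I)$.}

We apply Lemma~\ref{l:gen} with $\mathcal A=C$. The group $C$ is transitive on each row and $\mu$ links consecutive rows, so (a) holds. In the same way, the $L$-images of $e_*$ include every $e_s$ up to sign. Up to sign, the images of $x_*$ include the $x_{j,i}$ with $j\ge1$ and the forms $x_{0,\pm1}-x_{0,0}$. Applying $C$ to the latter gives every $x_{0,i+1}-x_{0,i}$. Thus (b) holds.

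For (c), we already have $z\in Y$. Conjugation by an element of $C$ takes $\tau_s$ to $\tau_{s'}^{\pm1}$, where $s'$ is the image of $s$. Conjugation by $g$ takes $\tau_s$ to $\tau_{s^\mu}$, unless $s=*$ or $s=(-3,\pm1)$. Choose $a\in C$ taking column $0$ to column $1$, and put $u=gaga^{-1}ga$. The six letters of $u$ move the site $(0,0)$ successively to
\[
(-1,0),\ (-1,1),\ (-2,1),\ (-2,0),\ (-3,0),\ t:=(-3,1).
\]
The other sites of row $0$ remain in rows $-2,\dots,3$. Therefore
\[
z^u=\tau_t^{\pm1}h,\qquad z^{ug}=(\tau_t^{\,\mu})^{\pm1}h',
\]
where $h,h'$ lie in the abelian group $\la\tau_s:s\ne t\ra$. As $\tau_t$ and $\tau_t^{\,\mu}$ generate $\SL(\Sigma_t)$, the derived subgroup of $\la z^u,z^{ug}\ra$ is $Q_t$. This proves (c) and Claim 1.

\claim{2}{$H\cap H^g=K$.}

Since $H\cap H^g=K(C\cap C^g)$, we must show that $C\cap C^g=K_\nu$. Suppose that $h$ and $h^g$ both lie in $C$. If $h$ moved column $0$, then $h^g$ would conjugate $Q_{-1,0}$ to some $Q_s$ with $s$ in row $0$ or $1$, whereas $C$ preserves rows. So $C\cap C^g$ lies in the stabiliser of column $0$ in $C$, which is $\la z\ra K_\nu$. This group acts diagonally on $\Sigma_{-1,0}$, while $z^g$ acts there as a transvection. So $z^g\notin C$. As $z$ has prime order and $K_\nu\le C\cap C^g$, Claim 2 follows.
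\end{proof}

\subsection{Flag-regular maps of valency four}

The remaining case needs a variant.

\begin{construction}\label{c:four}
Let $p=2$, $m\ge4$ and $\Lambda=\{-2,-1,0,\dots,2m\}$, with $*=2m$. Let $\X$ be spanned by $e_0,\dots,e_{2m}$, subject to $e_1=e_2$ and $e_0=e_3$. It has basis $e_2,\dots,e_{2m}$, and $x_*$ is the last coordinate. Thus $d=6m+5$.

Let $\mu$ interchange the sites $s$ and $s+1$ for even $s<2m$, and also the vectors $e_s$ and $e_{s+1}$ when $s\ge0$. Put $\sigma=\mu\phi$. Let $g$ be the monomial map that interchanges the sites $s$ and $s+1$ for odd $s$, and also $e_s$ and $e_{s+1}$ when $s\ge1$, and that acts on $\Sigma_{-2}$ as $(y,w)\mapsto(w,y)$.

Define $\xi_s$ for $s\ge0$ as before. Let $P$ be generated by all the $T_s$ and $\xi_s$, let $K$ be generated by the same elements with $\xi_0$ omitted, and put $H=P\la\sigma\ra$.
\end{construction}

\begin{prop}\label{p:four}
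If $6m+5$ is prime, then $(H,K,g)$ is a full frame of valency $4$ and type $\tF$.
\end{prop}

\begin{proof}
The involution $\sigma$ normalises $P$, and $g$ normalises the transitive group $K$. Put $r=\xi_1\xi_2=\tau_1\tau_2$, so that $r^\sigma=\xi_0\xi_3=\tau_0\tau_3$. Then $K_\nu=\la r\ra$ and $P_\nu=\la r,r^\sigma\ra$, whence $C=\la r,\sigma\ra\cong D_8$. So we have a frame of the required kind.

Apply Lemma~\ref{l:gen} with $\mathcal A=\{g\}$. The group $\la\mu,g\ra$ is transitive on $\Lambda$ and on the basis of $\X$, which gives (a) and (b). The elements $r^{\sigma g\sigma}=\tau_{-2}\tau_5$ and $r^{\sigma g\sigma g}=\tau_{-2}^{\,g}\tau_6$ generate a group with derived subgroup $Q_{-2}$, which gives (c).

Finally, any subgroup of $C$ properly containing $\la r\ra$ contains $r^\sigma$. But $r^{\sigma g}=\tau_{-1}\tau_4$ is not in $C$, since each element of $C$ either interchanges $\Sigma_{-1}$ and $\Sigma_{-2}$ or acts trivially on both. So $C\cap C^g=K_\nu$ and the frame is full.
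\end{proof}

\section{Prime valency: Proof of Theorem~\ref{t:val}}\label{s:prime}

\subsection{Valency three}

The next result can also be extracted from the analysis of cubic graphs in \cite{CN}.

\begin{prop}\label{p:three}
There is no full frame of valency $3$.
\end{prop}

\begin{proof}
Suppose that $(H,K,g)$ is one. By \cite{DjM}, $H$ is one of $C_3$, $S_3$, $S_3\times C_2$, $S_4$, $S_4\times C_2$. Since $C$ is core-free and contains a Sylow $3$-subgroup, $H$ is $S_4$ or $S_4\times C_2$. The Sylow $2$-subgroup $K$ has exactly two maximal elementary abelian subgroups, $E=O_2(H)$ and $E'$, and each involution of $K$ lies in one of them. As $E$ is not normal in $Y$, the element $g$ interchanges $E$ and $E'$.

In type $\tF$ the involution of $K_\nu$ inverts an element of order $3$, so it lies in $E'\setminus E$. It cannot then commute with $g$, a contradiction. Hence $C=C_3$.

Suppose that $H=S_4\times C_2$, and let $V=O_2(H')$. The normal four-groups $V$ and $V^g$ of $K$ both contain $K'$, so $|VV^g|\le8$. Since $VC=H'$, the set $M=VV^gC$ is a subgroup, and $M\cap K=VV^g$. This contradicts Lemma~\ref{l:block}(i).

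So $H=S_4$ and $K\cong D_8$ is regular, and $g$ is determined by the outer automorphism of $K$ that it induces. There are just two outer automorphisms of order $2$, and they are conjugate under $N_K(C)$. So the frame is unique up to isomorphism. It is realised in $\PGL_2(7)$ acting on $8$ points, with $\la K,g\ra=D_{16}$. Hence $Y\le\PGL_2(7)$, a final contradiction.
\end{proof}

\subsection{Valency five}

\begin{prop}\label{p:five}
There are exceptional embeddings of valency $5$ of types $\tC$ and $\tF$.
\end{prop}

\begin{proof}
For type $\tF$ take $K_6$ in the projective plane, with $X=A_6$ and $G\cong A_5$, as in \cite[Table 1.2]{LP}.

For type $\tC$, let $H=E{:}\SL_2(4)$ be a maximal parabolic subgroup of $\PSL_3(4)$, where $E=2^4$. Let $K<H$ be a Borel subgroup, of order $192$, and let $C<H$ have order $5$. Then $K$ is regular on $I=[H:C]$. Let $\theta$ be an involutory graph automorphism normalising $K$, and define $g:Cx\mapsto Cx^\theta$ for $x\in K$. Here $EE^\theta=O_2(K)$, and every involution of $K$ lies in $E\cup E^\theta$.

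Suppose that $C<M\le H$ and that $M\cap K$ is $\theta$-invariant. If $M\cap E=1$, then $M$ embeds in $A_5$ and so has even order. Then $M\cap K$ contains an involution, and this involution or its image under $\theta$ lies in $E$. So in any case $M\cap E\ne1$. As $C$ is irreducible on $E$, we get $EE^\theta\le M$. Thus $20$ divides $|M/E|$, and $M=H$.

By Lemma~\ref{l:block}(i), $Y$ is primitive. The primitive groups of degree $192$ have socle $A_{192}$ or $\PSL_2(191)$ \cite[Appendix B]{DM}, and $\PGL_2(191)$ has no subgroup $2^4$. So $Y\ge\Alt(I)$. As $K$ is maximal in $H$ and $H^g\ne H$, the frame is full.
\end{proof}

\subsection{Larger primes}

The following extends \cite[Construction 4.3]{LP} to all primes $p\ge7$ and to flag-regular maps. The proof of generation is different.

\begin{prop}\label{p:large}
For each prime $p\ge7$ there are full frames of valency $p$ of types $\tC$ and $\tF$.
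\end{prop}

\begin{proof}
Let $c:i\mapsto i+1$ and $r:i\mapsto-i$ act on $\F_p$. We first treat two cases:
\begin{itemize}
\item type $\tF$, with $H=\la A_p,r\ra$, $C=\la c,r\ra$ and $t=(1,-1)$;
\item type $\tC$ for $p\equiv1\pmod4$, with $H=A_p$, $C=\la c\ra$ and $t=(1,2)$.
\end{itemize}
Here $t$ is a transposition. Let $K$ be the stabiliser of $0$ in $H$, let $I=[H:C]$, and define $g:Cx\mapsto Cx^t$ for $x\in K$. This is well defined because $t$ centralises $C\cap K$. Then $(H,K,g)$ is a frame, and $n$ is $(p-1)!/2$ or $(p-1)!/4$.

\claim{1}{$Y$ is primitive.}

Otherwise $t$ normalises $M_0=M\cap K$ for some $M$ with $C<M<H$. The group $M$ is primitive on $\F_p$ and does not contain $A_p$. For $h\in M_0$, the element $t^ht\in M$ moves at most four points. If $p\ge11$ it is trivial, by Jordan's theorems on $3$-cycles and double transpositions \cite[Section 3.3]{DM}. If $p=7$, then $M$ contains $D_{14}$, so $M\le\AGL_1(7)$ and again $t^ht=1$.

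Thus $M_0$ preserves the support of $t$, and $M$ is not $2$-transitive. By Burnside's theorem $M\le\AGL_1(p)$, so $M_0$ consists of multiplications preserving $\{1,-1\}$ or $\{1,2\}$. This gives $M=C$, a contradiction.

\claim{2}{Some nonidentity element of $Y$ fixes at least $2n/3$ points.}

Regard $Ch\in I$ as a necklace with label $i^h$ in position $i$, taken up to rotation, and in type $\tF$ also up to reflection. Then $H$ acts by relabelling. For a label $j$, let $\lambda_j$ be the operation on necklaces that interchanges the two neighbours of $j$ (type $\tF$), or the two labels following $j$ (type $\tC$). Then $g=\lambda_0t$, with $t$ acting by relabelling.

Choose a label $j\ne0$ fixed by $t$. Conjugating $g$ by a $3$-cycle that is disjoint from $t$ and takes $0$ to $j$, we obtain $\lambda_jt\in Y$. As $t$ commutes with $\lambda_0$ and $\lambda_j$, the group $Y$ contains $u=\lambda_0\lambda_j$.

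For $1\le\delta\le(p-1)/2$, the labels $0$ and $j$ are at distance $\delta$ on a proportion $2/(p-1)$ of the necklaces in $I$. If $\delta\ge3$, then $u^2$ fixes the necklace.

In type $\tC$, the element $u^2$ takes $0\,j\,a\,b\,e\cdots$ to $0\,j\,e\,a\,b\cdots$. So it is nontrivial, and it moves at most $4n/(p-1)\le n/3$ points, as $p\ge13$.

In type $\tF$, if $\delta=2$ then $u$ cycles the labels in three positions. If $\delta=1$, it slides the pair $0\,j$ past two of the other $p-2$ labels. Since $p-2$ does not divide $12$, the element $u^6$ is nontrivial, and it moves $2n/(p-1)\le n/3$ points. This proves Claim 2.

\medskip
As $2/3>1/\sqrt3$, we may apply (Q2) to a power of prime order of this element. By Bertrand's postulate $n$ is not a proper power. So $Y$ is $A_m$ or $S_m$ acting on $j$-subsets, with $j\le m/2$. If $j\ge2$, then $H$ is $j$-homogeneous and of even order, hence $2$-transitive, on $m$ points. The list of $2$-transitive groups gives $m=p$ or $(p,m)=(7,15)$. Both are impossible, since $p\nmid n$ and $\binom{15}{j}\ne360$. So $Y\ge\Alt(I)$.

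It remains to treat type $\tC$ when $p\equiv3\pmod4$. Here the frame of type $\tF$ has $H=S_p$, and $(A_p,A_{p-1},g)$ is a frame of type $\tC$ on the same set. The group $\la A_p,g\ra$ is normalised by $r$, so it has index at most $2$ in $Y$ and contains $\Alt(I)$.

In all cases $K$ is maximal in $H$ and $H^g\ne H$, so the frames are full.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{t:val}.}
We use Lemma~\ref{l:frame} throughout. Part (i) is Proposition~\ref{p:three}. In (ii), existence is given by Propositions~\ref{p:five} and~\ref{p:large}. By (Q3), $n\le|H|$ is bounded in terms of $k$, which gives finiteness.

For (iii), Dirichlet's theorem gives infinitely many odd $m$ with $3b(m+3)-1$ prime, and infinitely many $m$ with $6m+5$ prime. So Propositions~\ref{p:gen} and~\ref{p:four} give full frames with $n$ arbitrarily large. The graphs have $|Y:H|\ge(n-1)!/4k$ vertices, so there are infinitely many of them. \qed

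\section{Primitive and biprimitive graphs: Proof of Theorem~\ref{t:prim}}\label{s:prim}

Let $q\ge5$ be an odd prime power, and let $\PGL_2(q)$ act on the set $I$ of $n=q(q-1)/2$ cosets of $D_{2(q+1)}$. A Borel subgroup $B\cong\AGL_1(q)$ is transitive, with $B_\nu=\la r\ra$ of order $2$. The cyclic group $C_B(r)$ of order $q-1$ has one orbit of length $(q-1)/2$, and its other $(q-1)/2$ orbits are regular. So its generators are odd permutations, and
\begin{equation}\label{e:odd}
\PGL_2(q)\cap\Alt(I)=\PSL_2(q).
\end{equation}

\begin{construction}\label{c:prim}
Let $q=p\ge7$ be a prime with $p\equiv3\pmod4$. Then $K=B\cap\PSL_2(p)$ has odd order and is regular on $I$. The stabiliser of $\nu$ in $N_{\Sym(I)}(K)$ is $\Aut(K)\cong\AGL_1(p)$. It has $p$ involutions, which are conjugate and pairwise noncommuting, and one of them is $r$. Let $g$ be any of the others. Take $H=\PGL_2(p)$, or take $H=\PSL_2(p)$ with $p\ge19$. Then $(H,K,g)$ is a frame of type $\tD$.
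\end{construction}

By the classification of the maximal subgroups of alternating and symmetric groups \cite{LPS}, in this action $\PGL_2(p)$ is maximal in $S_n$, and $\PSL_2(p)$ is maximal in $A_n$ unless $p=7$ or $11$. In those two cases $\PSL_2(p)$ lies in $A_p$ acting on pairs.

By \eqref{e:odd}, $r$ is odd, and hence so is its conjugate $g$. The normaliser of $\PSL_2(p)$ in $S_n$ is $\PGL_2(p)$, which does not contain $g$. So $Y=S_n$ for either choice of $H$. The overgroups of $K$ in $\PGL_2(p)$ are $K$, $B$, $\PSL_2(p)$ and $\PGL_2(p)$. Only $K$ is normalised by $g$, because $g$ does not commute with $r$. Hence $H\cap H^g=K$. The frames are therefore full, and they give the two lines of Table~\ref{tab:prim}.

Now take any exceptional embedding as in Theorem~\ref{t:prim}, and let $(H,K,g)$ be its frame, so $H=X_\a\cap GA_n$. The group $X_\a$ is transitive on $I$, and is maximal in $A_n$ or $S_n$. The point stabilisers of $X_\a\cap A_n$ are cyclic or dihedral.

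\claim{1}{$X_\a$ is almost simple and primitive on $I$.}

We use the O'Nan--Scott description of maximal subgroups. As $n\ge7$, in the imprimitive case a point stabiliser of $X_\a\cap A_n$ contains $A_4$ or $C_3^2$. In the diagonal and product cases, and in the affine case of dimension at least $2$, it contains a nonabelian simple group, $A_4$ or the quaternion group. All of these are impossible. If $n$ is prime and $X_\a\le\AGL_1(n)$, then $O_n(H)$ and $O_n(K)$ are nontrivial, contrary to Lemma~\ref{l:block}(ii).

\medskip
Let $T=\soc(X_\a)$, so that $T_\nu$ is cyclic or dihedral. We use the list of almost simple primitive groups with soluble stabilisers in \cite{LZ}; the dihedral stabilisers are also treated in \cite{CWX,JM}. It shows that $T$ is $\PSL_2(q)$ or $\Sz(q)$, and that $T_\nu$ is the dihedral normaliser of a torus, of order $(q\pm1)/(2,q-1)$ or $q-1$ respectively. Since $n\ne6$, we may regard $\PSL_2(4)$ as $\PSL_2(5)$. The action extends to $\Aut(T)=N_{S_n}(T)$. By maximality, $H$ is $\Aut(T)$ or $\Aut(T)\cap A_n$.

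\claim{2}{$T=\PSL_2(q)$ and $H\le\PGL_2(q)$, where $q=p$ or $p^2$ for an odd prime $p$.}

The group $T_\nu$ is a noncyclic normal subgroup of the dihedral group $C$, so $|H:T|=|C:T_\nu|\le2$. Hence $|\Out(T)|$ divides $4$, and $T=\PSL_2(q)$ with $q$ equal to $p$, $p^2$ or $16$.

Suppose that $H\not\le\PGL_2(q)$, as must happen if $q=16$. Then some element of $C$ acts on the torus as the power map $\pm\sqrt q$. As $C$ is dihedral, the order of the torus divides $\sqrt q+1$ or $\sqrt q-1$. This forces $q=9$ and $n=45$. But then $K\cap T$ is a proper subgroup of $A_6$ of order divisible by $45$, and there is none. This proves Claim 2.

\medskip
Now $n=q(q\pm1)/2$, so $K$ contains a Sylow $p$-subgroup of $T$. Any two of these generate $T$, and $|K|\le2n<|T|$. So $K$ lies in a Borel subgroup $B$ of $\PGL_2(q)$. Then $n$ divides $q(q-1)$, which gives $n=q(q-1)/2$. If $q=p^2$, then $H=\PGL_2(q)=\Aut(T)\cap A_n$, contrary to \eqref{e:odd}. So $q=p$.

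Suppose that $K=B$. As $g$ fixes $\nu$, it is determined by the automorphism that it induces on $B$. This automorphism is inner, has order $2$ and centralises $r$. So it is conjugation by $r$, and $g=r\in H$, which is absurd.

Hence $K=B\cap T$ is regular. So it contains no involution, and $p\equiv3\pmod4$. Also $g$ is one of the involutions of Construction~\ref{c:prim}. In particular $g$ is odd, so $G=S_{n-1}$, $X=S_n$ and $X_\a=H$. Finally, $H=T$ requires $T$ to be maximal in $A_n$, so that $p\ge19$. This completes the proof of Theorem~\ref{t:prim}. \qed

\section{Degrees: Proof of Theorem~\ref{t:deg}}\label{s:deg}

By Theorem~\ref{t:prim} and the prime number theorem for arithmetic progressions, the number of degrees up to $x$ is at least a constant multiple of $x^{1/2}/\log x$. It remains to prove the upper bound.

Fix a small $\e>0$, and write $\omega(a)$ for the number of prime divisors of $a$. Recall that an integer $a\le x^{O(1)}$ has $\omega(a)=o(\log x)$ and has $x^{o(1)}$ divisors. For each degree $n\le x$, choose a full frame $(H,K,g)$. Applying (Q4) to a cyclic subgroup of index at most $2$ in $C$ gives $|H|\le4x^2$.

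Let $\mathcal S$ be the set of isomorphism types of nonabelian composition factors of $H$. Let $f$ be the product of the $\ell$-parts of $n$, over the primes $\ell$ such that $\ell^2\mid n$ and $\ell$ divides no $|S|$ with $S\in\mathcal S$. Then $f$ is powerful, that is, each of its prime divisors divides it at least twice. Put
\[
R=f\cdot\prod_{S\in\mathcal S}|S|\cdot\prod_{\ell\le\log_2(4x^2)}\ell,
\]
where the last product is over primes. Write $n=n_0m$, where every prime divisor of $n_0$ divides $R$, and $m$ is coprime to $R$. Then $m$ is odd and squarefree. We count the possibilities for $n_0$ and then those for $m$.

\claim{1}{There are at most $x^{1/2+2\e+o(1)}$ possibilities for $n_0$.}

For a nonabelian simple group $S$, let $\delta(S)\ge5$ be the least index of a cyclic or dihedral subgroup. By (Q4), $|S|\le4\delta(S)^2\le\delta(S)^3$. For $S=\PSL_2(q)$ we have $\delta(S)\ge q(q-1)/4$, since elements have order at most $q+1$. By the order formulae, there are $O(y^{1/5})$ other nonabelian simple groups of order at most $y$. Hence $\sum_S\delta(S)^{-1/2-\e}$ converges.

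Now $n=|H:C|$ is the product of the indices $|NC:N_1C|$ over the factors $N/N_1$ of a chief series of $H$. If $N/N_1\cong S^j$ is nonabelian, this is the index of a cyclic or dihedral subgroup of $S^j$. So it is coprime to $f$, and by projecting to one factor we see that it is at least $\delta(S)$. Therefore
\[
f\prod_{S\in\mathcal S}\delta(S)\le x.
\]
It follows that the number of pairs $(\mathcal S,f)$ is at most
\[
x^{1/2+\e}\sum_{f\ \mathrm{powerful}}f^{-1/2-\e}\ \prod_S\bigl(1+\delta(S)^{-1/2-\e}\bigr)=O_\e(x^{1/2+\e}).
\]
Each pair determines $R$, and $R\le x^{O(1)}$ by Chebyshev's bound. Given $R$, the number of choices for $n_0\le x$ is at most $x^\e\prod_{\ell\mid R}(1-\ell^{-\e})^{-1}=x^{\e+o(1)}$. This proves Claim 1.

\medskip
No prime divisor of $m$ divides the order of a nonabelian simple section of $H$. Hence $K$ has a Hall subgroup $M$ of order $m$. For each prime $s$ dividing $n$, let $s^{a_s}$ be the $s$-part of $n$, and form the $\F_sM$-module
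\[
V_s=O_s(H)/\Phi(O_s(H))\ \oplus\ O_s(K)/\Phi(O_s(K)).
\]
A point stabiliser in $O_s(H)$ or $O_s(K)$ has index at most $s^{a_s}$. It is $2$-generated, and is cyclic if $s$ is odd. So $\dim V_s\le2(a_s+2)\le6a_s$, and if $s\mid m$ then each of the two summands has dimension at most $2$.

\claim{2}{Each element $h\in M$ of prime order acts nontrivially on some $V_s$ with $s\ne|h|$.}

Let $\ell=|h|$. By Lemma~\ref{l:block}(ii), we can choose $L\in\{H,K\}$ with $O_\ell(L)=1$. The generalised Fitting subgroup $F^*(L)$ then has order coprime to $\ell$. As it contains its centraliser in $L$, it is not centralised by $h$.

Since $2^\ell>|L|$, the group $L$ has fewer than $\ell$ components, so $h$ normalises each of them. An automorphism of prime order $\ell$ of a nonabelian simple group $S$ with $\ell\nmid|S|$ is conjugate to a field automorphism, which requires $|S|\ge2^\ell$. So $h$ centralises every component. Hence $h$ acts nontrivially on some $O_s(L)$ with $s\ne\ell$, and by coprime action also on its Frattini quotient. Finally, $s$ divides $n$ because $L$ is transitive. This proves Claim 2.

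\medskip
Let $m_1$ be the order of the group induced by $M$ on $\bigoplus_{s\mid n_0}V_s$.

\claim{3}{Given $n_0$, there are at most $x^{2\e+o(1)}$ possibilities for $m_1$.}

A group of squarefree order is the product of two cyclic subgroups of coprime orders. So $m_1$ is the product of the orders of two elements of $\prod_{s\mid n_0}\GL(V_s)$, and these orders are coprime to $n_0$. Such an element is semisimple on each $V_s$. Its order therefore divides a number
\[
\prod_{s\mid n_0}\prod_i(s^{j_{s,i}}-1)\le x^6,
\]
where $(j_{s,i})_i$ is a partition of $6a_s$ for each $s$. The number of partitions of $6a$ is at most $A\cdot2^{\e a}$, for a constant $A$ depending on $\e$. So there are at most $A^{\omega(n_0)}x^\e=x^{\e+o(1)}$ such numbers, each with $x^{o(1)}$ divisors. Claim 3 follows.

\claim{4}{Given $m_1$, there are at most $x^{\e+o(1)}$ possibilities for $m$.}

Let $\ell$ be a prime divisor of $m/m_1$. By Claim 2, $\ell$ divides $|\GL_2(s)|$ for some other prime $s\mid m$. So $\ell\mid s^2-1$, and $\ell<s$ because both primes are odd.

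Thus $m$ can be recovered from $m_1$ as follows. Start with the list of prime divisors of $m_1$. Repeatedly take the largest unprocessed prime $s$ on the list. For each prime divisor of $s^2-1$, ask whether it divides $m$, and if so put it on the list. By downward induction, the final list consists of all the prime divisors of $m$.

We have $\omega(s^2-1)\le\e\log_2s+A'$ for a constant $A'$ depending on $\e$. So the answers form a binary string of length at most $\e\log_2x+A'\omega(m)=(\e+o(1))\log_2x$. This string determines $m$, and Claim 4 follows.

\medskip
By Claims 1, 3 and 4, there are at most $x^{1/2+5\e+o(1)}$ degrees up to $x$. Since $\e$ was arbitrary, this completes the proof of Theorem~\ref{t:deg}. \qed

\end{document}
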